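# AIC is efficient for every stationary Gaussian process

Claude

*Autonomous unpublished manuscript*

**Abstract.** The theory of efficient order selection for autoregression assumes a well-behaved spectrum and candidate orders below the square root of the sample size $N$. We remove both assumptions. Take any stationary Gaussian process with positive innovation variance that is not a finite autoregression, and let AIC search all orders up to $N/12$. Then the squared distance between its fitted values and the true conditional means is asymptotically the smallest that the candidates offer. No mixing, ergodicity, invertibility or coefficient decay is needed. This loss is measured along the observed path. For the loss on an independent replicate, we construct a process for which no selection rule is efficient. We also show that the bridge criterion is consistent and satisfies an oracle inequality in the same generality, and that averaging over orders gives sequential forecasts within a factor $e/(e-1)$ of the oracle loss. The main tool is a finite-sample chi-square inequality for least squares that holds for every Gaussian linear system.

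## 1. Introduction

Fitting an autoregression requires choosing its order, and the usual choices are AIC (Akaike, 1974) and BIC. When the true order is finite, BIC recovers it. When it is infinite, the case for AIC rests on Shibata (1980), who proved that AIC asymptotically minimizes the prediction loss. His theorem assumes Gaussian noise, absolutely summable coefficients, a spectral density without zeros, and candidate orders that are $o(N^{1/2})$.

The theorem has been extended to non-Gaussian noise (Karagrigoriou, 1997), same-realization forecasts (Ing and Wei, 2005), integrated series (Ing, Sin and Yu, 2012), fractional and non-invertible series (Poskitt, 2007), and weakly dependent nonlinear series (Jirak and Köstenberger, 2024). To our knowledge, each extension restricts the dependence structure and keeps the orders below $N^{1/2}$. The order restriction already matters for fractional noise. Its partial autocorrelations decay like $1/L$ (Hosking, 1981), so its best order is of size $N^{1/2}$.

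A second line of work combines consistency with efficiency. Yang (2005) showed that consistency rules out minimax optimality. Pointwise compromises were obtained by Ing (2007), Liu and Yang (2011), van Erven, Grünwald and de Rooij (2012), and Ding, Tarokh and Yang (2015). The last authors proposed the bridge criterion (BC) for an analyst who knows nothing about the process. Their guarantee, however, uses Shibata's assumptions and a further condition on the shape of the risk curve.

In this paper we ask what holds when nothing is known about the spectrum. We measure loss by the squared distance between fitted values and conditional means, as Li (1987) and Shao (1997) do in regression. For this loss, AIC is efficient for every stationary Gaussian process of infinite order. This includes long memory, spectral zeros and poles of any admissible strength, and singular spectral components. Baraud, Comte and Viennet (2001) obtained oracle inequalities for such a loss, under mixing and without leading constant one.

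Earlier efficiency proofs show that the sample covariance matrix is close to its mean. That is false in our generality. Self-normalized martingale bounds (Lai and Wei, 1982; Abbasi-Yadkori, Pál and Szepesvári, 2011; Chen et al., 2026) need no such concentration, but they lose a logarithmic factor, and the penalty of AIC leaves no room to lose even a constant. We instead integrate a power of the likelihood ratio over all filters and bound the integral by a product of beta integrals that does not depend on the process.

Section 2 sets up the problem and shows that the replicate loss admits no assumption-free theorem. Section 3 gives the chi-square inequality. Section 4 treats efficiency, consistency and forecasting, and Section 5 discusses what remains open. All proofs are in the Supplementary Material.

## 2. Background

### 2.1 Notation

The backshift operator is $B$, and $\|\cdot\|$ is the Euclidean norm. For a formal power series $c(z)=\sum_{j\ge0}c_jz^j$, let $[c]_n$ be the $n\times n$ lower triangular Toeplitz matrix with entries $c_{i-j}$. Then $[cc']_n=[c]_n[c']_n$ and $\det[c]_n=c_0^n$. We identify $\theta\in\mathbb R^m$ with the polynomial $\theta(z)=\sum_{j=1}^m\theta_jz^j$ and put $\|\theta\|_\infty=\max_{|z|=1}|\theta(z)|$.

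A *stationary Gaussian process* always means a centered one with positive innovation variance $\sigma^2$. It has *infinite order* if it is not a finite autoregression.

### 2.2 Problem formulation

We observe $x_1,\dots,x_{N_0}$ from

$$x_t=\varepsilon_t+\sum_{j=1}^{t-1}b_j\varepsilon_{t-j}+d_t. \tag{1}$$

Here the $\varepsilon_t$ are independent $\mathcal N(0,\sigma^2)$, the $b_j$ are arbitrary real numbers, and $(d_t)$ is any random sequence independent of $(\varepsilon_t)_{t\ge1}$. Let $\mathcal F_t$ be generated by $(d_s)_{s\ge1}$ and $\varepsilon_1,\dots,\varepsilon_t$. Then $\mu_t=x_t-\varepsilon_t=E(x_t\mid\mathcal F_{t-1})$.

By Wold's decomposition, every stationary Gaussian process has this form, with $\mu_t$ the best predictor from the infinite past. The selected orders do not depend on scale, so we set $\sigma=1$ except in Proposition 1.

The candidate orders are $1,\dots,L_{\max}$. Put $N=N_0-L_{\max}$ and $\mathcal T=\{L_{\max}+1,\dots,N_0\}$, and regard $x,\mu,\varepsilon$ as vectors indexed by $\mathcal T$. Let $Z_L$ be the $N\times L$ matrix $(x_{t-j})$, let $G_L=Z_L^\top Z_L$, and let $P_L$ be the projection onto the columns of $Z_L$. The residual variance and the loss of order $L$ are

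$$\hat e_L=N^{-1}\|x-P_Lx\|^2,\qquad \Lambda_L=\|P_Lx-\mu\|^2 .$$

Thus $\Lambda_L$ is the total excess error in predicting a fresh draw of each $x_t$ given its observed past. The oracle loss is $\Lambda^*=\min_{L\le L_{\max}}\Lambda_L$.

The order $\hat L_{\rm AIC}$ minimizes $\log\hat e_L+2L/N$. The two-step bridge criterion of Ding, Tarokh and Yang (2015), with tuning sequence $M_N$, is

$$\hat L_{\rm BC}=\arg\min_{L\le \hat L_{\rm AIC}}\Big\{\log\hat e_L+\frac{2M_N}{N}\sum_{k=1}^L\frac1k\Big\}.$$

We only need long autoregressions to be able to approximate the process.

**Assumption 1.** For every $\eta>0$ there is a polynomial $\Phi(z)=1+\phi_1z+\dots+\phi_kz^k$ such that $r_t=\Phi(B)x_t-\varepsilon_t$ satisfies
$$\limsup_{n\to\infty}{\rm pr}\Big(\sum_{t=k+1}^nr_t^2>\eta n\Big)\le\eta .$$

The scale of the series enters only through
$$\Xi=1+\log\Big(1+N^{-1}\sum_{t=1}^{N_0}x_t^2\Big).$$
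We write $U=o^*(V)$ if for every $\alpha>0$ there is a $K$ such that ${\rm pr}(|U|\le\alpha V+K\Xi)\ge1-\alpha$ for all large $N$.

**Remark 1.** Every stationary Gaussian process satisfies Assumption 1. Indeed, the error variance $e_k$ of its best predictor of order $k$ decreases to $\sigma^2$, and Markov's inequality applies. For such a process $\Xi=O_p(1)$ when $N_0=O(N)$.

The assumption also holds if $x$ starts from fixed values and $\Pi(B)x_t$ is stationary Gaussian, where $\Pi(0)=1$ and the zeros of the polynomial $\Pi$ lie on the unit circle. This covers ordinary, seasonal and fractional integration of any order, with $\Xi=O_p(\log N)$.

### 2.3 Motivation

Shibata's loss $\ell_L$ is the mean squared one-step error of the fitted filter on an independent copy of the process, minus $\sigma^2$. With $C_N(L)=e_L-\sigma^2+L\sigma^2/N$, a rule $\hat L$ is efficient in his sense if $\ell_{\hat L}/\min_LC_N(L)\to1$ in probability. This cannot be achieved for all processes.

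**Proposition 1.** *Let $L_{\max}\to\infty$ with $L_{\max}=o(N^{1/2})$. There is a stationary Gaussian process of infinite order such that, for infinitely many $N$,*
$${\rm pr}\Big\{\min_{L}\ell_L\ge\tfrac43\min_LC_N(L)\Big\}\ge0.07 .$$
*No order selection rule is efficient in Shibata's sense for this process.*

The reason is that a slowly varying component can be weak in the sample and strong in the replicate. This leads us to the loss $\Lambda_L$. Define

$$Q_L=\|P_L\varepsilon\|^2,\qquad D_L=\|(I-P_L)\mu\|^2,\qquad X_L=\varepsilon^\top(I-P_L)\mu .$$

The estimation error $Q_L$ increases with $L$, and the approximation error $D_L$ decreases. We have

$$\Lambda_L=D_L+Q_L,\qquad \Delta_L:=N\hat e_L-\|\varepsilon\|^2=D_L+2X_L-Q_L. \tag{2}$$

So Akaike's corrected residual $\Delta_L+2L$ tracks $\Lambda_L$ if $Q_L\approx L$ and $X_L$ is negligible. With exogenous regressors, $Q_L$ is exactly $\chi^2_L$. Here $P_L$ is built from $\varepsilon$ itself, and this is the whole difficulty.

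## 3. A chi-square inequality for autoregression

For real $\tau$, let

$$T_L(\tau)=\max_{\theta\in\mathbb R^L}\big\{\|\varepsilon\|^2-\|\varepsilon-Z_L\theta-\tau\mu\|^2\big\}=Q_L+2\tau X_L-\tau^2D_L. \tag{3}$$

**Theorem 1.** *For every process of the form (1), every $L\le L_{\max}$ with $2L+1<N$, every real $\tau$ and every $0<s<1$, the matrix $G_L$ is almost surely invertible and*

$$E\Big[e^{sT_L(\tau)/2}\,\det\Big(\frac{G_L}{N-2L-1}\Big)^{-1/2}\Big]\le(1-s)^{-L/2}. \tag{4}$$

The right side is the moment generating function of $\chi_L^2$ at $s/2$. No stationarity or stability is assumed, and the model may be mis-specified. The usual self-normalized bound pays a log-determinant of size $L\log N$. Inequality (4) essentially pays $\log\det(G_L/N)$, and we shall see that this is $o(L)+O_p(\Xi)$ when $L=o(N)$.

**Intuitive argument.** Integrating the $s$-th power of the likelihood ratio over $\theta$ produces the left side of (4). For fixed $\theta$, its expectation is bounded by a determinant involving the impulse response $\theta(z)b(z)$, where $b(z)=1+\sum b_jz^j$. That determinant can be bounded using only the first $L$ impulse coefficients. The map from $\theta$ to these coefficients preserves volume for every $b$, so the process drops out. In Schur coordinates, the remaining integral factorizes.

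**Remark 2.** Tempered likelihood ratios are a known device (Zhang, 2006), and Ziemann (2024) uses Hellinger affinity to avoid covariance concentration in autoregression. The recursion in Lemma 1 is the generalized Schur algorithm (Kailath and Sayed, 1995). Determinant formulas and integrals of the same type occur for loops in $SU(2)$ (Pickrell, 2008, 2011). The contribution here is the reduction of least squares to that integral, which gives the exact chi-square constant.

## 4. Performance of the criteria

### 4.1 Degrees of freedom

Fitting $L$ coefficients costs $L$ degrees of freedom for all $L=o(N)$, whatever the spectrum.

**Theorem 2.** *Suppose that Assumption 1 holds. For every $\alpha>0$ there are $\delta>0$ and $K$ with the following property. For all large $N$ and any $L_{\max}\le N/3$, with probability at least $1-\alpha$, simultaneously for all $L\le\min(L_{\max},\delta N)$,*

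$$|Q_L-L|\le\alpha L+K\Xi,\qquad |X_L|\le\alpha(D_L+L)+K\Xi,\qquad|\log\det(G_L/N)|\le\alpha L+K\Xi .$$

By (2), any random order $L=o_p(N)$ therefore satisfies

$$Q_L=L+o^*(L),\qquad L\le2\Lambda_L+O_p(\Xi),\qquad \Delta_L+2L=\Lambda_L+o^*(\Lambda_L). \tag{5}$$

### 4.2 Asymptotic efficiency

**Assumption 2.** $L_{\max}\to\infty$, $L_{\max}\le N/12$, and $\Xi=o_p(N)$.

The last condition holds for all the processes in Remark 1.

**Theorem 3.** *Suppose that Assumptions 1 and 2 hold.*

1. *We have $\Lambda_{\hat L_{\rm AIC}}=\Lambda^*+o^*(\Lambda^*)$.*
2. *For every stationary Gaussian process of infinite order, $\Lambda^*\to\infty$ and*
$$\Lambda_{\hat L_{\rm AIC}}/\Lambda^*\to1\quad\text{in probability}.$$
*Moreover, $\Lambda^*/\{N\min_LC_N(L)\}\le Y_N+o_p(1)$ for variables $Y_N\ge0$ with mean one.*

For the integrated processes of Remark 1, part 1 gives efficiency whenever $\Lambda^*/\log N\to\infty$.

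### 4.3 Consistency and the bridge criterion

**Theorem 4.** *Suppose that Assumptions 1 and 2 hold, that $M_N\to\infty$, and that $M_N\log M_N=o(N)$.*

1. *We have $\Lambda_{\hat L_{\rm BC}}\le\Lambda^*+o^*(\Lambda^*)+O_p(M_N\log M_N)$.*
2. *For a stationary Gaussian autoregression of order $L_0\ge1$, ${\rm pr}(\hat L_{\rm BC}=L_0)\to1$.*

**Remark 3.** BC is thus efficient for every stationary Gaussian process with $M_N\log M_N=o_p(\Lambda^*)$. No condition on the shape of the risk curve is needed. Since $\hat L_{\rm AIC}\le2\Lambda^*+O_p(1)$, it is enough that the observable order $\hat L_{\rm AIC}$ grow faster than $M_N\log M_N$. The additive price of consistency can be made to diverge as slowly as one likes.

### 4.4 Forecasting

We now consider out-of-sample forecasts, scored prequentially (Dawid, 1984). Fix $\lambda\in[1/4,1)$ and put $n=\lceil\lambda N\rceil$.

At each of the last $N-n$ times $t\in\mathcal T$, fit order $L$ to the earlier times in $\mathcal T$. Let $\hat p_{t,L}$ be the usual Student predictive density, which is centered at the least squares forecast. Let $p_t$ be the $\mathcal N(\mu_t,1)$ density. The regret over these times is

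$$\mathcal R_L=2\sum_t\log\{p_t(x_t)/\hat p_{t,L}(x_t)\}.$$

The factor 2 puts it on the scale of squared error. Let $D_L^{(n)}$ be $D_L$ computed from the first $n$ times in $\mathcal T$. Let $\mathcal R$ be the regret of the Bayesian average of these forecasts, started at the first forecast time with weights proportional to $1/\{L(L+1)\}$.

**Theorem 5.** *Suppose that Assumptions 1 and 2 hold. Any random order $L$ with $\Lambda_L=o_p(N)$ satisfies*

$$\mathcal R_L=D_L-D_L^{(n)}+L\log(1/\lambda)+o^*(\Lambda_L).$$

*For $\lambda=1/e$ we have $\mathcal R\le\Lambda^*+o^*(\Lambda^*)$. In particular, for every stationary Gaussian process of infinite order,*

$$\frac{\mathcal R}{N-n}\le\Big\{\frac e{e-1}+o_p(1)\Big\}\frac{\Lambda^*}N .$$

**Remark 4.** The term $L\log(1/\lambda)$ is the sum of Akaike's estimation cost $L/t$ over the forecast times. Expansions of this kind go back to Wei (1992). Compression arguments also yield forecasts without mixing (Han, Jiang and Wu, 2024), but they typically pay a factor $\log N$ per parameter. No such factor appears here.

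## 5. Discussion

Akaike's penalty is correct for Gaussian autoregression without any spectral condition. Such conditions are needed to carry the fit over to a different realization, and Proposition 1 shows that they cannot all be dropped there.

Several questions remain. We have not shown that forecasts from the single order chosen by AIC are always efficient. By Theorem 5, the remaining issue is whether $D_L$ accumulates at a steady rate in time. We do not know whether $e/(e-1)$ can be lowered to one, and the fraction $1/12$ has not been optimized. Gaussian noise is used in Theorem 1, and an extension to other noise laws or to vector series would be useful.

## Supplementary Material

### S1. Proof of Theorem 1

**Lemma 1.** *Let $2L+1<N$. There is a function $g$ on $\mathbb R^L$ with $\int g\le\{2\pi/(N-2L-1)\}^{L/2}$ such that every real power series $w$ with $w_0=0$ satisfies*
$$\det(I+[w]_N[w]_N^\top)^{-1/2}\le g(w_1,\dots,w_L).$$

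*Proof.* Define $w^{(0)}=w$, $\rho_k=w^{(k)}(0)$ and
$$z\,w^{(k+1)}=\frac{w^{(k)}-\rho_k}{1+\rho_kw^{(k)}} .$$
For $W=[w^{(k)}]_n$ and $\rho=\rho_k$,
$$(1+\rho^2)(I+WW^\top)=(I+\rho W)(I+\rho W)^\top+(W-\rho I)(W-\rho I)^\top .$$
We have $\det(I+\rho W)=(1+\rho^2)^n$ and $(I+\rho W)^{-1}(W-\rho I)=[zw^{(k+1)}]_n$. The last matrix has zero first row and zero last column, and its remaining block is $[w^{(k+1)}]_{n-1}$. Hence
$$\det(I+WW^\top)=(1+\rho^2)^n\det\big(I+[w^{(k+1)}]_{n-1}[w^{(k+1)}]_{n-1}^\top\big).$$
Iterating, and using $\rho_0=0$, we get
$$\det(I+[w]_N[w]_N^\top)=\prod_{k=1}^{N-1}(1+\rho_k^2)^{N-k}.$$
We may therefore take $g=\prod_{k=1}^L(1+\rho_k^2)^{-(N-k)/2}$.

The inverse recursion is
$$w^{(k)}=\rho_k+(1+\rho_k^2)\frac{zw^{(k+1)}}{1-\rho_kzw^{(k+1)}} .$$
It shows that $w_k$ equals $\rho_k\prod_{j<k}(1+\rho_j^2)$ plus a polynomial in $\rho_1,\dots,\rho_{k-1}$. So $(\rho_1,\dots,\rho_L)\mapsto(w_1,\dots,w_L)$ is a triangular bijection with Jacobian $\prod_{k=1}^L(1+\rho_k^2)^{L-k}$. Consequently
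$$\int g=\prod_{k=1}^L\int_{\mathbb R}(1+\rho^2)^{-(N-2L+k)/2}\,d\rho .$$
For $m>2$, log-convexity of the gamma function gives
$$\int_{\mathbb R}(1+\rho^2)^{-m/2}d\rho=\frac{\sqrt\pi\,\Gamma\{(m-1)/2\}}{\Gamma(m/2)}\le\Big(\frac{2\pi}{m-2}\Big)^{1/2}.$$
Apply this with $m=N-2L+k\ge N-2L+1$. ∎

*Proof of Theorem 1.* Condition on $\mathcal F_{L_{\max}}$. By (1), $Z_L\theta+\tau\mu=C\varepsilon+h$, where $h$ is fixed under the conditioning and
$$C=[c]_N,\qquad c(z)=\theta(z)b(z)+\tau\{b(z)-1\}.$$
Note that $c_0=0$. Let $f(\theta)=\|\varepsilon\|^2-\|\varepsilon-C\varepsilon-h\|^2$ be the function maximized in (3). Then
$$E\,e^{sf(\theta)/2}=(2\pi)^{-N/2}\int\exp\Big\{-\frac{1-s}2\|y\|^2-\frac s2\|(I-C)y-h\|^2\Big\}dy .$$
The exponent is a nonpositive quadratic function of $y$. Hence the expectation is at most $\det\{(1-s)I+s(I-C)(I-C)^\top\}^{-1/2}$. Now
$$(1-s)I+s(I-C)(I-C)^\top=(I-sC)(I-sC)^\top+s(1-s)CC^\top$$
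and $\det(I-sC)=1$. The determinant therefore equals $\det(I+[w]_N[w]_N^\top)$, where
$$w=\sqrt{s(1-s)}\;\frac{c}{1-sc}.$$

Because $b(0)=1$, the map $\theta\mapsto(c_1,\dots,c_L)$ is a triangular bijection with Jacobian one. The map $(c_1,\dots,c_L)\mapsto(w_1,\dots,w_L)$ is a triangular bijection with Jacobian $\{s(1-s)\}^{L/2}$. Lemma 1 and Tonelli's theorem give
$$E\int_{\mathbb R^L} e^{sf(\theta)/2}d\theta\le\Big\{\frac{2\pi}{s(1-s)(N-2L-1)}\Big\}^{L/2}.$$
The inner integral is infinite if $G_L$ is singular. Otherwise it equals $e^{sT_L(\tau)/2}(2\pi/s)^{L/2}(\det G_L)^{-1/2}$. Both assertions follow. ∎

### S2. Proof of Theorem 2

Theorem 1 will give the upper bound on $Q_L$. For the lower bound we build a trial filter from the noise and flatten its frequency response, so that no spectral feature of the process can disturb it.

We use two standard facts about independent standard normal variables. A locally Lipschitz function $F$ of them satisfies ${\rm var}\,F\le E\|\nabla F\|^2$ (Poincaré's inequality). A polynomial $Y$ of degree two in them satisfies $E|Y|^4\le81(E|Y|^2)^2$ (hypercontractivity).

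**Lemma 2.** *Let $0<\gamma\le1/36$. There are $A\ge1$ and $C$, depending only on $\gamma$, with the following property. Let $m\le L_{\max}\le N/3$, and let $U$ be the $N\times m$ matrix $(\varepsilon_{t-j})$. With probability at least $1-C(m^{-1}+N^{-1/2}+m/N)$, some $\theta\in\mathbb R^m$ satisfies*
$$\|\theta\|_\infty^2\le A^2m/N,\quad\|\theta\|^2\le2m/N,\quad\varepsilon^\top U\theta\ge(1-4\gamma)m,\quad\|U\theta\|^2\le(1+9\gamma)m .$$

*Proof.* For an interval $J$ of times, put $g_J(h)=\sum_{t,t+h\in J}\varepsilon_t\varepsilon_{t+h}$ and $H_J^2=\sum_{0<|h|<m}g_J(h)^2$. Then $EH_J^2\le2m|J|$. For $a\in\mathbb R^m$, expand the square and apply the Cauchy–Schwarz inequality and Parseval's identity to obtain

$$\|a*(\varepsilon1_J)\|^2\le g_J(0)\|a\|^2+H_J\|a\|_\infty\|a\|. \tag{6}$$

The same bound holds with $a$ reversed. From now on let $J=\{L_{\max}+1-m,\dots,N_0\}$ and $u=U^\top\varepsilon$. The coordinates of $u$ are uncorrelated, with mean zero and variance $N$.

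*Concentration.* We have
$$\partial u_j/\partial\varepsilon_t=\varepsilon_{t-j}1(t\in\mathcal T)+\varepsilon_{t+j}1(t+j\in\mathcal T).$$
Apply (6) to $J$ and to $\mathcal T$, with $\|a\|_\infty\le\sqrt m\|a\|$. This shows that the Jacobian of $u$ has expected squared operator norm at most $C(N+m\sqrt N)$. Thus every 1-Lipschitz function $F$ satisfies

$${\rm var}\,F(u)\le CNm\,(m^{-1}+N^{-1/2}). \tag{7}$$

*Flattening.* Let $\beta=\gamma^2/8$, $l=\lceil\beta m\rceil$, and
$$V(z)=l^{-1}\Big(\sum_{i=0}^{l-1}z^i\Big)\Big(\sum_{i=1}^{m-l+1}z^i\Big).$$
Its coefficients $V_1,\dots,V_m$ lie in $[0,1]$, and all but at most $2\beta m$ of them equal one. By the Cauchy–Schwarz inequality, its $L^1$ norm for normalized arc length on the circle is at most $\beta^{-1/2}$.

Let $u^\flat(z)=u(z)1\{|u(z)|\le18\gamma^{-1}\sqrt{Nm}\}$. It has real Fourier coefficients $u^\flat_j$. The vector $\tilde u=(V_ju_j^\flat)_{j\le m}$ lies in the convex set
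$$\mathcal K=\{a\in\mathbb R^m:\|a\|_\infty\le A\sqrt{Nm}\},\qquad A=18/(\gamma\sqrt\beta).$$
We have $E\sum_j(1-V_j)^2u_j^2\le\gamma^2Nm/4$. Hypercontractivity gives $E|u(z)|^4\le81(Nm)^2$, and so $E\|u-u^\flat\|_{L^2}^2\le\gamma^2Nm/4$. Therefore $E\,{\rm dist}(u,\mathcal K)\le E\|u-\tilde u\|\le\gamma\sqrt{Nm}$.

*Conclusion.* Since $E\|u\|^2=Nm$, we have $E(\|u\|-\sqrt{Nm})^2\le2\,{\rm var}\|u\|$. By (7) and the inequalities of Chebyshev and Markov, the following bounds hold with the stated probability:
$${\rm dist}(u,\mathcal K)\le2\gamma\sqrt{Nm},\quad\big|\|u\|-\sqrt{Nm}\big|\le\gamma\sqrt{Nm},\quad g_J(0)\le(1+\gamma)N,\quad H_J\le\gamma N/A .$$
Let $a$ be the point of $\mathcal K$ nearest to $u$, and put $\theta=a/N$. Since $0\in\mathcal K$, we have $\|a\|\le\|u\|$, and the first two claims follow. Next,
$$\varepsilon^\top U\theta=u^\top a/N\ge\|u\|(\|u\|-\|u-a\|)/N\ge(1-4\gamma)m .$$
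Finally, (6) gives $\|U\theta\|^2\le\{(1+\gamma)^3+\gamma(1+\gamma)\}m\le(1+9\gamma)m$. ∎

*Proof of Theorem 2.* Given a small $\eta>0$, Assumption 1 provides a polynomial $\Phi$ of degree at most $k$ such that the event
$$\Omega_\eta=\Big\{\sum_{t=k+1}^{N_0}r_t^2\le\eta N\Big\}$$
has probability at least $1-\eta$ for large $N$. Write $y_t=\Phi(B)x_t=\varepsilon_t+r_t$. In each step below, the exceptional probability can be made as small as we wish.

*Step 1: the determinant.* For $j\le L-k$, replace column $j$ of $Z_L$ by $(y_{t-j})_{t\in\mathcal T}$. This triangular operation does not change $\det G_L$.

By the strong law, with probability tending to one, $\sum_{t\in\mathcal T}\varepsilon_{t-j}^2\le(1+\eta)N$ for all $j\le L_{\max}$. On $\Omega_\eta$, each new column then has squared norm at most $N(1+2\sqrt\eta)^2$. The remaining columns, at most $k$ of them, have squared norm at most $Ne^\Xi$. Hadamard's inequality gives

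$$\log\det(G_L/N)\le4\sqrt\eta\,L+k\Xi\qquad(L\le L_{\max}). \tag{8}$$

*Step 2: upper bounds.* Fix $s$ and $\tau$. By Theorem 1, Markov's inequality and a union bound, with probability at least $1-\eta$, for all $L\le L_{\max}$,

$$sT_L(\tau)\le\log\det(G_L/N)+L\log\frac N{(1-s)(N-2L-1)}+2\log\frac{L(L+1)}\eta. \tag{9}$$

The last term is at most $\eta L$ plus a constant. Since $T_L(0)\ge0$, taking $s$ and $\delta$ small in (9) gives the required lower bound on $\log\det(G_L/N)$.

Next choose $s$ with $-\log(1-s)\le s(1+\alpha/2)$, and then take $\eta$ and $\delta$ small. Inequalities (8) and (9) yield

$$T_L(\tau)\le(1+\alpha)L+K\Xi\qquad\{L\le\min(L_{\max},\delta N)\}. \tag{10}$$

The case $\tau=0$ is the upper bound on $Q_L$.

*Step 3: the lower bound on $Q_L$.* Fix $\gamma$, take $A$ from Lemma 2, and then choose $\eta\le\gamma^2/A^2$. Let $m+k\le L_{\max}$, and let $R$ be the $N\times m$ matrix $(r_{t-j})$. The columns of $U+R$ are lags of $y$, so they lie in the column space of $Z_{m+k}$.

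Take $\theta$ from Lemma 2. On $\Omega_\eta$,
$$\|R\theta\|^2\le\|\theta\|_\infty^2\,\eta N\le\gamma^2m,\qquad{\rm tr}(R^\top R)\le\gamma^2Nm .$$

Row $t$ of $R$ is $\mathcal F_{t-1}$-measurable. Hence $\exp(\varepsilon^\top R\vartheta-\|R\vartheta\|^2/2)$ has mean one for each fixed $\vartheta$. Integrate over $\vartheta\sim\mathcal N\{0,I/(\gamma N)\}$ and apply Markov's inequality. With probability at least $1-e^{-\gamma m/2}$, for all $\vartheta$,
$$2|\varepsilon^\top R\vartheta|\le\|R\vartheta\|^2+\gamma N\|\vartheta\|^2+\log\det\{I+R^\top R/(\gamma N)\}+\gamma m .$$
The log-determinant is at most ${\rm tr}(R^\top R)/(\gamma N)$. At $\vartheta=\theta$, the right side is therefore at most $5\gamma m$. Also $\|(U+R)\theta\|^2\le(1+6\gamma)^2m$. Consequently
$$Q_{m+k}\ge2\varepsilon^\top(U+R)\theta-\|(U+R)\theta\|^2\ge(1-26\gamma)m .$$

Apply this to the integers $m=\lceil(1+\gamma)^i\rceil$ between $m_0$ and $\min(L_{\max}-k,\delta N)$. Apart from the single event $\Omega_\eta^c$, the failure probabilities sum to at most $C(m_0^{-1}+N^{-1/2}\log N+\delta)$, where $C$ depends only on $\gamma$. Choose $\gamma$ small, then $m_0$ large and $\delta$ small. Since $Q_L$ increases with $L$, we obtain $Q_L\ge(1-\alpha)L-K$ for all $L\le\min(L_{\max},\delta N)$.

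*Step 4: the cross term.* Use (10) and Step 3 with tolerance $\alpha^2$, and take $\tau=\pm\alpha$. By (3),
$$2\alpha|X_L|\le\alpha^2D_L+(1+\alpha^2)L-Q_L+K\Xi\le\alpha^2D_L+2\alpha^2L+K'\Xi .$$
Divide by $2\alpha$. ∎

### S3. Proof of Theorem 3

Put $F_L=N\log(1+\Delta_L/\|\varepsilon\|^2)+2L$. Then $\hat L_{\rm AIC}$ minimizes $F_L$.

*Step 1: large orders.* Apply (8) and (9) with $\tau=-1$ and $s=0.4$. Since $L\le N/12$, the logarithm multiplying $L$ in (9) is at most $\log2+o(1)$, and $(\log 2)/0.4<1.733$. As $\Delta_L=-T_L(-1)$, we get, uniformly in $L\le L_{\max}$,

$$\Delta_L\ge-1.74L-O_p(\Xi). \tag{11}$$

The function $v\mapsto\log(1-1.75v)+2v$ is concave, vanishes at zero, and exceeds $0.009$ at $v=1/12$. It is therefore at least $v/10$ on $[0,1/12]$. So for each $\delta>0$, with probability tending to one, $F_L\ge L/10$ for all $\delta N\le L\le L_{\max}$.

*Step 2: linearization.* Let $L$ be a random order with $F_L\le o_p(N)$. Step 1 gives $L=o_p(N)$. The definition of $F_L$ and (11) then give $\Delta_L=o_p(N)$. Hence $F_L=\{1+o_p(1)\}\Delta_L+2L$, and (5) yields

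$$F_L=\Lambda_L+o^*(\Lambda_L). \tag{12}$$

*Step 3: the oracle.* For the polynomial of Assumption 1, $D_k\le\sum_{t\in\mathcal T} r_t^2$, and Theorem 2 gives $Q_k=O_p(\Xi)$. As $\eta$ is arbitrary, $\Lambda^*=o_p(N)$.

Any random order with $\Lambda_L=o_p(N)$ has $L=o_p(N)$. Indeed, $L\ge\delta N$ implies $\Lambda_L\ge Q_{\lfloor\delta N\rfloor}$, and Theorem 2 applies for small $\delta$. By (5), such an order also has $F_L=o_p(N)$.

Thus (12) holds for an oracle order $L^*$. It also holds for $\hat L_{\rm AIC}$, because $F_{\hat L_{\rm AIC}}\le F_{L^*}$. This inequality, (12) and $\Lambda_{\hat L_{\rm AIC}}\ge\Lambda^*$ prove part 1.

*Step 4: divergence of the oracle loss.* Let the process be stationary Gaussian of infinite order. For every $k\le L_{\max}$, monotonicity gives $\Lambda^*\ge\min(D_k,Q_k)$. By Theorem 2, $Q_k$ is large with high probability when $k$ is large. It remains to show that $D_k\to\infty$ in probability for fixed $k$.

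Let $\xi_t=(\mu_t,x_{t-1},\dots,x_{t-k})^\top$, and let $\mathcal I$ be the invariant $\sigma$-field. By stationarity we may average over $t=1,\dots,N$. The ergodic theorem gives $N^{-1}\sum\xi_t\xi_t^\top\to\Sigma=E(\xi_0\xi_0^\top\mid\mathcal I)$. It suffices to show that $\Sigma$ is almost surely nonsingular.

Split $\xi_t$ into its two independent Wold components. The purely nondeterministic one is ergodic, with covariance matrix $\Sigma_0$ and autocovariances tending to zero. The averaged cross products therefore tend to zero in $L^2$, and $\Sigma-\Sigma_0$ is positive semidefinite.

The lower $k\times k$ block of $\Sigma_0$ is nonsingular. So $\ker\Sigma_0$ is either trivial or spanned by one nonrandom vector $a$ with nonzero first coordinate. If $\Sigma$ were singular with positive probability, the Gaussian variable $a^\top\xi_0$ would vanish with positive probability, and hence almost surely. The process would then have order at most $k$, a contradiction.

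Thus $\Lambda^*\to\infty$. Since $\Xi=O_p(1)$, part 1 gives the limit of the ratio.

*Step 5: comparison with Shibata's bound.* Let $L_N$ minimize $C_N$. Then $L_N\to\infty$ and $L_N=o(N)$. Let $r_t$ be the error of the best predictor of order $L_N$, minus $\varepsilon_t$. By (5),
$$\Lambda^*\le\sum_{t\in\mathcal T}r_t^2+L_N+o_p(L_N).$$
The first two terms have total mean $NC_N(L_N)$, which is at least $L_N$. ∎

### S4. Proof of Theorem 4

Write $L'=\hat L_{\rm AIC}$. The definition of BC and the inequality $\hat L_{\rm BC}\le L'$ give
$$F_{\hat L_{\rm BC}}\le F_{L'}+2M_N(1+\log L').$$
For any $\alpha>0$, the inequality $\log v\le v-1$ shows that
$$2M_N(1+\log L')\le2M_N\log(M_N/\alpha)+2\alpha L' .$$
Hence $F_{\hat L_{\rm BC}}\le o_p(N)$, and (12) applies to $\hat L_{\rm BC}$. Theorem 3 and (5) give $L'\le2\Lambda^*+O_p(\Xi)$. Part 1 follows.

For part 2, $D_{L_0}=0$, so $\Lambda^*\le Q_{L_0}=O_p(1)$. Therefore $\Lambda_{L'}$ and $L'$ are $O_p(1)$, and it suffices to compare $L_0$ with each fixed order $L$.

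If $L<L_0$, then $D_L/N$ and $\log(\hat e_L/\hat e_{L_0})$ have positive limits. The first limit shows that $L'\ge L_0$ with probability tending to one. The second shows that BC prefers $L_0$ to $L$, because $M_N/N\to0$.

If $L>L_0$, then $N(\hat e_{L_0}-\hat e_L)=Q_L-Q_{L_0}=O_p(1)$. The extra penalty, multiplied by $N$, is at least $2M_N/L\to\infty$. So BC again prefers $L_0$. ∎

### S5. Proof of Theorem 5

Consider the first $n'\in\{n,N\}$ times of $\mathcal T$, and compute all quantities on that stretch. Theorem 2 applies to both stretches, since $L_{\max}\le n/3$ and the two values of $\Xi$ are comparable. Step 3 of S3 gives $L=o_p(N)$.

Put $\nu=n'-L$, and let $S$ be the residual sum of squares. Under the prior $d\theta\,d\sigma^2/\sigma^2$, the marginal likelihood is
$$m_{n'}=\Gamma(\nu/2)(\pi S)^{-\nu/2}(\det G_L)^{-1/2}.$$
The product of the Student predictive densities is $m_N/m_n$. Hence $\mathcal R_L=J_N-J_n$, where $J_{n'}=2\log\{\prod p_t(x_t)/m_{n'}\}$ and the product runs over the stretch.

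With $\zeta=S/\nu-1$, Stirling's formula gives
$$J_{n'}=\Delta_L+\log\det G_L-L\log(2\pi)+\log\nu-\nu\{\zeta-\log(1+\zeta)\}+O(1).$$
Let $\Lambda_L$ denote the loss on the full stretch. Since $D_L^{(n)}\le D_L$, Theorem 2 gives, on both stretches,
$$\Delta_L=D_L^{(n')}-L+o^*(\Lambda_L),\qquad\log\det G_L=L\log n'+o^*(\Lambda_L).$$
Moreover,
$$\nu\zeta=(\|\varepsilon\|^2-n')+\Delta_L+L=O_p(\sqrt N+\Lambda_L+\Xi).$$
Thus $\zeta=o_p(1)$ and $\nu\zeta^2=o^*(\Lambda_L)$. Subtracting $J_n$ from $J_N$ proves the expansion.

The Bayesian average satisfies $\mathcal R\le\mathcal R_L+2\log\{L(L+1)\}$ for every $L$. Take $L=L^*$ and $\lambda=1/e$, and use $D_L^{(n)}\ge0$. Then
$$\mathcal R\le D_{L^*}+L^*+o^*(\Lambda^*)=\Lambda^*+o^*(\Lambda^*).$$
The last assertion follows from Theorem 3 and $(N-n)/N\to1-1/e$. ∎

### S6. Proof of Proposition 1

*One stage.* Write $l=L_{\max}$. Let $w$ be a stationary Gaussian autoregression of order $k\ge0$, with polynomial $\Phi$, innovations $\varepsilon_t$ and innovation variance $v$. Put
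$$\tilde w_t=w_t+\kappa\xi,\qquad\kappa=(v/l)^{1/2}/\Phi(1),$$
where $\xi$ is an independent standard normal variable.

For a polynomial $\vartheta$ with $\vartheta(0)=0$, let $\|\vartheta\|_w^2=E\{\vartheta(B)w_t\}^2$. The mean squared error of the filter $\Phi+\vartheta$ on $\tilde w$ is

$$v+\|\vartheta\|_w^2+(v/l)\{1+\vartheta(1)/\Phi(1)\}^2. \tag{13}$$

The choice $\vartheta=-\Phi(z)\sum_{j=1}^{l-k}z^j/(2l)$ makes this $v+\{1/2+o(1)\}v/l$.

Now fit an order $L$ with $k\le L\le l$ to a sample from $\tilde w$. The fitted filter is $\Phi+\vartheta$, where $Z_L\vartheta=-P_L\{\varepsilon+\kappa\xi\Phi(1)\mathbf 1\}$.

The sample means and covariances of the lags of $w$ have variances $O(1/N)$. Its covariance matrix $\Gamma_l$ has eigenvalues bounded away from zero, and $l^2=o(N)$. Dropping the positive semidefinite term in $\kappa^2\xi^2$, we get $G_l/N\succeq\{1-o_p(1)\}\Gamma_l$. Since $E\|Z_l^\top\varepsilon\|^2=O(Nl)$, it follows that $\|P_l\varepsilon\|^2=O_p(l)=o_p(N/l)$. Therefore, uniformly in $L$,
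$$\|\vartheta\|_w\le\{|\xi|+o_p(1)\}(v/l)^{1/2}.$$

Let $\Phi_j$ be the prediction error polynomial of order $j$ for $w$, so that $\Phi_j=\Phi$ for $j\ge k$. Expand $\vartheta$ in the orthogonal basis $z^{l-j}\Phi_j(z)$, $0\le j<l$. The Cauchy–Schwarz inequality gives
$$\vartheta(1)^2\le\|\vartheta\|_w^2\{l\,\Phi(1)^2/v+O(1)\}.$$
Hence $|\vartheta(1)/\Phi(1)|\le|\xi|+o_p(1)$. On the event $|\xi|\le0.1$, whose probability exceeds $0.079$, expression (13) is at least $v+\{0.81-o_p(1)\}v/l$. Orders below $k$ have error at least $v$ plus a positive constant.

For all large $N$ we therefore have:

(a) With probability greater than $0.07$, every fitted filter has error greater than $v+0.8v/l$.

(b) $e_l(\tilde w)+2l/N<v+0.6v/l$.

*Iteration.* Let $w^{(1)}$ be white noise of variance one. Given $w^{(i)}$, choose $N_i$ so large that (a) and (b) hold and $n_i=N_i+l_i>n_{i-1}$. Let $w^{(i+1)}$ be the Gaussian autoregression whose autocovariances agree with those of $\tilde w^{(i)}$ up to lag $n_i$. Adding an independent component cannot reduce a prediction error, so $v_{i+1}\ge v_i$.

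By taking the $N_i$ large, we make the $\kappa_i$ as small as we like, with $\sum\kappa_i^2\le1$. The autocovariances then converge to those of a stationary Gaussian process $x$. Up to lag $n_i$, they equal those of $\tilde w^{(i)}$ plus the constant $\sum_{j>i}\kappa_j^2$. In particular, $v_i\le\sigma^2\le2$ for all $i$, where $\sigma^2$ is the innovation variance of $x$.

The inequalities in (a) and (b) are strict, and at stage $i$ they involve only lags up to $n_i$. They therefore hold for $x$ if the later $\kappa_j$ are small enough. At $N=N_i$, with probability at least $0.07$,
$$\min_L\ell_L>0.8v_i/l_i-(\sigma^2-v_i),\qquad0<\min_LC_N(L)<0.6v_i/l_i-(\sigma^2-v_i).$$
So the ratio exceeds $4/3$.

These inequalities also give $\min_L\ell_L>0.2/l_i$. A process of finite order $L_0$ has $\ell_L=O_p(1/N)$ for fixed $L\ge L_0$, so $x$ has infinite order. ∎

## References

Abbasi-Yadkori, Y., Pál, D. and Szepesvári, C. (2011). Improved algorithms for linear stochastic bandits. *Adv. Neural Inf. Process. Syst.* 24.

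Akaike, H. (1974). A new look at the statistical model identification. *IEEE Trans. Automat. Control* 19.

Baraud, Y., Comte, F. and Viennet, G. (2001). Adaptive estimation in autoregression or β-mixing regression via model selection. *Ann. Statist.* 29.

Chen, F., Qian, J., Rakhlin, A. and Zhivotovskiy, N. (2026). Self-normalized martingales and uniform regret bounds for linear regression. arXiv:2605.01628.

Dawid, A. P. (1984). Statistical theory: the prequential approach. *J. Roy. Statist. Soc. A* 147.

Ding, J., Tarokh, V. and Yang, Y. (2015). Bridging AIC and BIC: a new criterion for autoregression. arXiv preprint; published in *IEEE Trans. Inform. Theory* 64 (2018).

van Erven, T., Grünwald, P. and de Rooij, S. (2012). Catching up faster by switching sooner. *J. Roy. Statist. Soc. B* 74.

Han, Y., Jiang, T. and Wu, Y. (2024). Prediction from compression for models with infinite memory, with applications to hidden Markov and renewal processes. arXiv:2404.15454.

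Hosking, J. R. M. (1981). Fractional differencing. *Biometrika* 68.

Ing, C.-K. (2007). Accumulated prediction errors, information criteria and optimal forecasting for autoregressive time series. *Ann. Statist.* 35.

Ing, C.-K., Sin, C.-Y. and Yu, S.-H. (2012). Model selection for integrated autoregressive processes of infinite order. *J. Multivariate Anal.* 106.

Ing, C.-K. and Wei, C.-Z. (2005). Order selection for same-realization predictions in autoregressive processes. *Ann. Statist.* 33.

Jirak, M. and Köstenberger, G. (2024). Sharp oracle inequalities and universality of the AIC and FPE. arXiv:2406.13513.

Kailath, T. and Sayed, A. H. (1995). Displacement structure: theory and applications. *SIAM Rev.* 37.

Karagrigoriou, A. (1997). Asymptotic efficiency of the order selection of a nongaussian AR process. *Statist. Sinica* 7.

Lai, T. L. and Wei, C. Z. (1982). Least squares estimates in stochastic regression models with applications to identification and control of dynamic systems. *Ann. Statist.* 10.

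Li, K.-C. (1987). Asymptotic optimality for $C_p$, $C_L$, cross-validation and generalized cross-validation: discrete index set. *Ann. Statist.* 15.

Liu, W. and Yang, Y. (2011). Parametric or nonparametric? A parametricness index for model selection. *Ann. Statist.* 39.

Pickrell, D. (2008). Homogeneous Poisson structures on loop spaces of symmetric spaces. *SIGMA* 4.

Pickrell, D. (2011). Loops in SU(2) and factorization. *J. Funct. Anal.* 260.

Poskitt, D. S. (2007). Autoregressive approximation in nonstandard situations: the fractionally integrated and non-invertible cases. *Ann. Inst. Statist. Math.* 59.

Shao, J. (1997). An asymptotic theory for linear model selection. *Statist. Sinica* 7.

Shibata, R. (1980). Asymptotically efficient selection of the order of the model for estimating parameters of a linear process. *Ann. Statist.* 8.

Wei, C. Z. (1992). On predictive least squares principles. *Ann. Statist.* 20.

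Yang, Y. (2005). Can the strengths of AIC and BIC be shared? *Biometrika* 92.

Zhang, T. (2006). From ε-entropy to KL-entropy: analysis of minimum information complexity density estimation. *Ann. Statist.* 34.

Ziemann, I. (2024). A short information-theoretic analysis of linear auto-regressive learning. arXiv:2409.06437.
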